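\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Anti-self-dual classes of disjoint surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(X\) be a closed, oriented four-manifold. Shevchishin and Smirnov showed that, when \(b_2^+\le 3\), the classes of disjoint \((-2)\)-spheres in \(X\) can be made anti-self-dual for a single Riemannian metric. We give a short proof, which uses no contact topology, orbifolds or neck-stretching. It applies to every value of \(b_2^+\) and to disjoint surfaces of any genus and any negative self-intersection. An explicit formula gives approximate solutions, and a contraction argument makes them exact.
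\end{abstract}

\maketitle

\section{Main result}\label{main}
On a closed, oriented Riemannian \(4\)-manifold \((X,g)\), the Hodge star decomposes each \(2\)-form \(\varphi\) into a self-dual (SD) part \(\varphi^+\in\Lambda^+\) and an anti-self-dual (ASD) part \(\varphi^-\in\Lambda^-\). The wedge product of an SD form with an ASD form is zero, and
\[
\varphi\wedge\varphi=\bigl(|\varphi^+|^2-|\varphi^-|^2\bigr)\operatorname{vol}_g .
\]
Write \(\calH_{+,g}\) and \(\calH_{-,g}\) for the spaces of harmonic SD and ASD forms. Hodge theory gives a splitting, orthogonal for the cup product:
\[
H^2(X;\RR)=\calH_{+,g}\oplus\calH_{-,g}.
\]
The first summand is a maximal positive-definite subspace, of dimension \(b_2^+\), and \(g\mapsto P(g)=\calH_{+,g}\) is called the period map. Conjecturally, every maximal positive-definite subspace is a value of \(P\); see \cite{Katz,Scad}.
\smallskip

Assuming \(b_2^+\le3\), Shevchishin and Smirnov found metrics with \(P(g)\) orthogonal to a given collection of disjoint \((-1)\)-spheres \cite{SS1}, and later to a given collection of disjoint \((-2)\)-spheres \cite{SS2}. The following statement contains both results, as well as their mixed version.

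\begin{theorem}\label{t:main}
Let \(S_1,\dots,S_n\) be pairwise disjoint, closed, connected, oriented surfaces, smoothly embedded in a closed, oriented \(4\)-manifold \(X\), with \(S_i\cdot S_i<0\) for all \(i\). Then \(X\) has a Riemannian metric for which
\[
\int_{S_i}u=0\quad\text{for every SD harmonic form \(u\) and every \(i\).}
\]
Equivalently, the Poincar\'e dual \(s_i\) of each \(S_i\) has an ASD harmonic representative.
\end{theorem}

For \(n=1\), this follows from the near-symplectic forms of Gay and Kirby \cite{GK}, together with \cite[Proposition~1]{ADK}; see \cite[Theorem~3.1]{Ham}. The difficulty is to treat several classes with one metric. Scaduto \cite{Scad} stretched the metric around disjoint surfaces to approach any rational maximal positive-definite subspace, and concluded that \(P\) has dense image. Theorem~\ref{t:main} shows that these limits are attained.

\begin{corollary}\label{c:rational}
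Every maximal positive-definite subspace of \(H^2(X;\RR)\) spanned by rational classes equals \(P(g)\) for some metric \(g\).
\end{corollary}

As in \cite{SS1,SS2}, we first solve the problem approximately and then correct the metric within a finite-dimensional family. In \cite{SS2}, the error is governed by the values of harmonic forms at orbifold points. The hypothesis \(b_2^+\le3\) comes from the rank of \(\Lambda^+\) there, and Eliashberg's \(h\)-principle is needed to make one of the forms vanish at those points. We control harmonic forms by their restrictions to a ball instead. By unique continuation this loses no information, whatever the value of \(b_2^+\).
\smallskip

The new ingredient is formula \eqref{alpha} in \S\,\ref{model}. It adds a rapidly decaying holomorphic \(2\)-form to a Thom form of \(S_i\). The result is large on a fixed ball, while its error is as small as we wish, and the metric stays fixed outside a fixed neighbourhood of the surfaces. This makes the estimate of \S\,\ref{estimate} uniform, and \S\,\ref{proof} removes the error by changing the metric in the balls.
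\smallskip

The other ideas are standard. Moving periods by a local change of metric, with the help of unique continuation, comes from the transversality theory of abelian instantons \cite[\S\,4.3]{DK}. The Beltrami-type equation and the \(L^2\) isometry used to solve it are as in Donaldson--Sullivan \cite{DS}. The large constant in \eqref{alpha} is in the spirit of Thurston's trick \cite{Thur}.

\section{Conformal structures}\label{conformal}
We may assume that \(X\) is connected. To work with complex orientations, \emph{we reverse the orientation of \(X\) until the end of the proof of Theorem~\ref{t:main}}. Thus \(S_i\cdot S_i>0\), and we seek a metric whose ASD harmonic forms integrate to zero over each \(S_i\). Throughout, \(|\cdot|\) is the pointwise norm (the operator norm for bundle maps), and \(\|\cdot\|\) is the \(L^2\)-norm on \(X\).
\smallskip

The assignment \([g]\mapsto\Lambda^+\) is a bijection from conformal classes to rank \(3\) subbundles of \(\Lambda^2\) on which the wedge product is positive-definite \cite[\S\,1.1]{DK}. Given a metric \(g\) and a smooth bundle map \(\mu\colon\Lambda^+\to\Lambda^-\) with \(|\mu|<1\), the graph of \(\mu\) is such a subbundle. Let \(g_\mu\) be the metric in the corresponding conformal class with the same volume form as \(g\). Then \(g_\mu=g\) wherever \(\mu=0\), and:
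\begin{equation}\label{beltrami}
\beta\ \text{is SD for \(g_\mu\)}\quad\Longleftrightarrow\quad\beta^-=\mu(\beta^+),
\end{equation}
where \(\beta^\pm\) are taken with respect to \(g\).

\section{Approximate solutions}\label{model}
Choose pairwise disjoint tubular neighbourhoods \(N_i\) of the \(S_i\). Consider one of them and drop the index. Make \(S\) a Riemann surface, and identify \(N\), preserving orientation, with the total space of a holomorphic line bundle \(L\to S\) of degree \(S\cdot S>0\). Give \(L\) a Hermitian metric of positive curvature. Let \(r\) be the fibrewise norm, and let \(\theta\) be the angular \(1\)-form of the Chern connection on \(L-S\). Then \(d\theta=-\kappa\), where \(\kappa\) is the pullback of a positive area form on \(S\).
\smallskip

Take a smooth function \(F\) on \([0,\infty)\) with \(F'>0\) on \([0,1)\) and \(F=0\) on \([1,\infty)\), so that \(F<0\) on \([0,1)\). For \(a>0\), consider the Thom form:
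\[
\tau_a=d\bigl(F(r^2/a^2)\,\theta\bigr)
=a^{-2}F'(r^2/a^2)\,d(r^2)\wedge\theta-F(r^2/a^2)\,\kappa .
\]
The form \(d(r^2)\wedge\theta\) extends smoothly over \(S\). It is positive on the fibres, and its kernel is the horizontal complex line. Hence \(\tau_a\) is a smooth closed \((1,1)\)-form on \(L\), K\"ahler on \(\{r<a\}\) and zero elsewhere. Set \(\tau=\tau_2\) and \(\omega=\tau_6\).
\smallskip

Fix once and for all a metric \(g\) on \(X\) which, on the part \(\{r\le4\}\) of each \(N_i\), is the K\"ahler metric of \(\omega\). Let \(U\subset X\) be the complement of the \(n\) disc bundles \(\{r\le2\}\). It is open and connected.

\begin{lemma}\label{l:model}
There are closed balls \(B_i\subset U\cap N_i\) with the following property. For every \(\varepsilon>0\), there exist a metric \(h\) on \(X\), equal to \(g\) on \(U\), and closed \(2\)-forms \(\alpha_i\), compactly supported in \(N_i\), such that with respect to \(h\):
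\begin{enumerate}
\item[(a)] \([\alpha_i]\) is a nonzero multiple of \(s_i\);
\item[(b)] on \(B_i\), the form \(\alpha_i\) is SD and \(|\alpha_i|\ge1\);
\item[(c)] \(\|\alpha_i^-\|\le\varepsilon\).
\end{enumerate}
\end{lemma}

\begin{proof}
The construction takes place in each \(N_i\) separately, so we again drop the index. By Riemann--Roch, some power \(L^{m}\), \(m\ge1\), has linearly independent holomorphic sections \(\sigma_1,\sigma_2\). Scale \(\sigma_1\) so that \(\max|\sigma_1|=3^m\). Define holomorphic functions \(f,q\) on \(L-S\) by:
\[
\sigma_1(x)=f(v)\,v^{\otimes m},\qquad
\sigma_2(x)=q(v)\,v^{\otimes m},\qquad v\in L_x-\{0\}.
\]
The function \(f\) is homogeneous of degree \(-m\) along the fibres, while \(q/f\) is the pullback of a nonconstant meromorphic function on \(S\). So \(df\wedge dq=f\,df\wedge d(q/f)\) is nonzero on a dense open set. Since \(|f|=|\sigma_1|/r^m\), we have \(|f|\le3/4\) on \(\{r\ge4\}\), and \(|f|>1\) somewhere in \(\{2<r<3\}\). Choose a closed ball \(B\subset\{2<r<3\}\) on which \(|f|>1\) and \(df\wedge dq\neq0\). This choice does not involve \(\varepsilon\).
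\smallskip

Let \(\chi=\chi(r)\) be a cut-off function, supported in \(\{0<r<5\}\) and equal to \(1\) on \(\{1\le r\le4\}\). For an integer \(k\ge1\) and a constant \(C>0\), set:
\begin{equation}\label{alpha}
\alpha=C\tau+k^{-1}\omega+d\bigl(\chi\Re(f^k\,dq)\bigr).
\end{equation}
This form is closed and compactly supported in \(N\), so its class is a multiple of \(s\). As \(\int_S\alpha>0\), we get (a). Where \(\chi=1\), the last term of \eqref{alpha} is the real part of the holomorphic \(2\)-form \(\Omega_k=kf^{k-1}df\wedge dq\). We examine four regions, using the metric \(g\).
\begin{itemize}
\item On \(\{r\ge4\}\), we have \(\tau=0\) and \(|f|\le3/4\). So \(\alpha\) is independent of \(C\) there, and tends to zero uniformly as \(k\to\infty\).
\item On \(\{2\le r\le4\}\), we have \(\alpha=k^{-1}\omega+\Re\Omega_k\). Both terms are SD, because \(g\) is K\"ahler with K\"ahler form \(\omega\). Moreover, \(|\alpha|\to\infty\) uniformly on \(B\) as \(k\to\infty\).
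\item On \(\{1\le r\le4\}\), the K\"ahler form \(C\tau+k^{-1}\omega\) has zero wedge product with \(\Omega_k\), by type. Therefore:
\[
\alpha\wedge\alpha=(C\tau+k^{-1}\omega)^2+\tfrac12\,\Omega_k\wedge\overline{\Omega}_k>0 .
\]
\item On the compact set \(\{r\le1\}\), we have \(\tau\wedge\tau>0\). So, for fixed \(k\), we have \(\alpha\wedge\alpha>0\) there once \(C\) is large.
\end{itemize}
First choose \(k\) so that \(|\alpha|\ge1\) on \(B\) and the \(L^2\)-norm of \(\alpha\) on \(\{r\ge4\}\) is at most \(\varepsilon\). Then choose \(C\) so that \(\alpha\wedge\alpha>0\), that is \(|\alpha^-|<|\alpha^+|\), on all of \(\{r\le4\}\). On this set, define:
\[
\mu(\varphi)=\frac{\langle\varphi,\alpha^+\rangle}{|\alpha^+|^2}\,\alpha^-,\qquad\varphi\in\Lambda^+.
\]
Then \(|\mu|<1\) and \(\mu(\alpha^+)=\alpha^-\). Also \(\mu=0\) on \(\{2\le r\le4\}\), so \(\mu\) extends smoothly by zero. Do this in every \(N_i\), and put \(h=g_\mu\). Then \(h=g\) on \(U\), and \(\alpha\) is SD for \(h\) on \(\{r\le4\}\) by \eqref{beltrami}. Properties (b) and (c) follow from the choice of \(k\).
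\end{proof}

\begin{rem*}
For the spheres of \cite{SS2}, we have \(L=\mathcal O(2)\) and \(L-S=(\mathbb C^2-\{0\})/\{\pm1\}\). One can take \(r=|z|^{-2}\), \(f=3z_1^2\) and \(q=z_2^2\).
\end{rem*}

\section{A uniform estimate}\label{estimate}
For each \(i\), fix a smooth function \(\eta_i\colon X\to[0,1]\), not identically zero, with support in the interior of \(B_i\). We use the unique continuation theorem \cite{AKS}: a closed and coclosed form on a connected Riemannian manifold that vanishes on a nonempty open set vanishes identically.

\begin{lemma}\label{l:estimate}
There is a constant \(K\ge1\) such that, for every metric \(h\) on \(X\) equal to \(g\) on \(U\), every \(u\in\calH_{-,h}\) and every \(i\):
\[
\sup_{B_i}|u|\le K\|u\|,\qquad\quad \|u\|^2\le K\int_X\eta_i|u|^2 .
\]
Here the norms are those of \(h\).
\end{lemma}

\begin{proof}
On \(U\), the form \(u\) is harmonic for the fixed metric \(g\). So the first inequality is an interior elliptic estimate.
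\smallskip

Suppose that no constant works in the second. Then, for some \(i\), there are metrics \(h_\nu\) equal to \(g\) on \(U\), and forms \(u_\nu\in\calH_{-,h_\nu}\), such that:
\[
[u_\nu]^2=-\|u_\nu\|^2=-1,\qquad\int_X\eta_i|u_\nu|^2\to0 .
\]
By interior estimates, a subsequence converges in \(C^\infty_{\mathrm{loc}}(U)\) to a closed ASD form. The limit vanishes where \(\eta_i>0\), and hence on all of \(U\) by unique continuation.
\smallskip

The classes \(s_1,\dots,s_n\) span a positive-definite subspace of \(H^2(X;\RR)\). Let \(W\) be its orthogonal complement, and let \(w_\nu\) be the component of \([u_\nu]\) in \(W\). A class \(w\in W\) restricts to zero on every \(N_j\), so it has a representative with compact support in \(U\). Along the subsequence we therefore have \(w_\nu\cdot w=[u_\nu]\cdot w\to0\). The cup product is nondegenerate on \(W\), so \(w_\nu\to0\). This contradicts the inequality \(w_\nu^2\le[u_\nu]^2=-1\).
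\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{proof}
With \(K\) as in Lemma~\ref{l:estimate}, set:
\[
R=\frac1{16K^2},\qquad\varepsilon=\frac{R}{8K}.
\]
Let \(h\) and \(\alpha_i\) be given by Lemma~\ref{l:model} for this \(\varepsilon\). From now on, all norms and splittings refer to \(h\), and \(\calH=\calH_{-,h}\).
\smallskip

Let \(E\) be the \(L^2\)-closure of the space of exact \(2\)-forms. Each \(e\in E\) satisfies \(\int_X e\wedge e=0\), and so \(\|e\|=\sqrt2\,\|e^-\|\). By the Hodge decomposition, \(e\mapsto e^-\) is a bijection from \(E\) onto the orthogonal complement of \(\calH\) in \(L^2(\Lambda^-)\).

\begin{lemma}\label{l:linear}
For each \(i\) and each \(\xi\in L^2(\Lambda^-)\), the equation
\[
e^--\eta_iu=\xi
\]
has a unique solution \((e,u)\in E\times\calH\). It satisfies \(\|e\|+\|u\|\le4K\|\xi\|\).
\end{lemma}

\begin{proof}
Given \(u\), a solution \(e\) exists, and is then unique, exactly when \(\xi+\eta_iu\perp\calH\), that is:
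\[
\int_X\eta_i\langle u,w\rangle=-\int_X\langle\xi,w\rangle\quad\text{for all }w\in\calH.
\]
By Lemma~\ref{l:estimate}, the left side is an inner product on \(\calH\), so exactly one \(u\) satisfies this condition. Taking \(w=u\) gives \(\|u\|\le K\|\xi\|\). Hence \(\|e\|\le\sqrt2\,(1+K)\|\xi\|\), and the bound follows since \(K\ge1\).
\end{proof}

For \(\mathbf u=(u_1,\dots,u_n)\in\calH^n\), define a bundle map \(\mu_{\mathbf u}\colon\Lambda^+\to\Lambda^-\) by:
\[
\mu_{\mathbf u}(\varphi)=\sum_{j=1}^n\eta_j\,\frac{\langle\varphi,\alpha_j\rangle}{|\alpha_j|^2}\,u_j .
\]
It is smooth by (b), and it depends linearly on \(\mathbf u\). The summands have disjoint supports, and \(\alpha_i\) vanishes on \(B_j\) for \(j\ne i\). So (b) and Lemma~\ref{l:estimate} give:
\begin{equation}\label{mu}
|\mu_{\mathbf u}|\le K\max_j\|u_j\|,\qquad\quad\mu_{\mathbf u}(\alpha_i^+)=\eta_iu_i .
\end{equation}
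We look for \(\mathbf u\) and for \(e_i\in E\) such that every \(\alpha_i+e_i\) satisfies \eqref{beltrami} with \(\mu=\mu_{\mathbf u}\). By \eqref{mu}, this is the system:
\begin{equation}\label{system}
e_i^--\eta_iu_i=-\alpha_i^-+\mu_{\mathbf u}(e_i^+),\qquad i=1,\dots,n.
\end{equation}

For \(x=(e_i,u_i)_{i=1}^n\) in the Banach space \((E\times\calH)^n\), put \(\|x\|=\max_i(\|e_i\|+\|u_i\|)\). Let \(\Phi(x)\) be the \(n\)-tuple obtained by applying Lemma~\ref{l:linear} to the right sides of \eqref{system}. The solutions of \eqref{system} are the fixed points of \(\Phi\). For \(\|x\|,\|y\|\le R\), property (c) and \eqref{mu} give:
\[
\|\Phi(x)\|\le4K(\varepsilon+KR^2)=\tfrac34R,\qquad
\|\Phi(x)-\Phi(y)\|\le4K\cdot2KR\,\|x-y\|=\tfrac12\|x-y\|.
\]
Thus \(\Phi\) is a contraction of the closed ball of radius \(R\), and \eqref{system} has a solution in this ball.
\smallskip

For this solution, \(|\mu_{\mathbf u}|\le KR<1\). So \(h_{\mu_{\mathbf u}}\) is a smooth Riemannian metric on \(X\), and each of the \(L^2\) forms \(\alpha_i+e_i\) is SD for it. Let \(w\) be any ASD harmonic form of this metric. Since \(w\) is closed and \(e_i\) is an \(L^2\)-limit of exact forms,
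\[
\int_X\alpha_i\wedge w=\int_X(\alpha_i+e_i)\wedge w=0 .
\]
By (a), the left side is a nonzero multiple of \(\int_{S_i}w\). Restoring the original orientation of \(X\), we obtain Theorem~\ref{t:main}. \qed
\medskip

\begin{proof}[Proof of Corollary~\ref{c:rational}]
We may assume that \(X\) is connected. Let \(\pi\) be the given subspace. Its orthogonal complement is negative-definite and rational, so it has an orthogonal basis of integral classes. As in \cite{Scad}, we represent these classes by disjoint surfaces. Start with connected embedded surfaces \(S_i\) in general position. If \(S_i\) meets \(S_j\) for some \(i\neq j\), there are two intersection points of opposite signs. Join them by an arc in \(S_i\) that avoids all other intersection points, and tube \(S_j\) along this arc. This removes the two points without changing any homology class. After finitely many steps the surfaces are disjoint. Theorem~\ref{t:main} then gives a metric with \(P(g)\subset\pi\), and both spaces have dimension \(b_2^+\).
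\end{proof}

\end{document}
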